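\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsthm,amsmath}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{\indent Theorem}[section]
\newtheorem{lemma}[theorem]{\indent Lemma}
\newtheorem{prop}[theorem]{\indent Proposition}
\newtheorem{example}[theorem]{\indent Example}
\numberwithin{equation}{section}

\title{Rational monomial actions with non-trivial ideal class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{2020 Mathematics Subject Classification. Primary 12F20, 13A50,
14E08; Secondary 11R18, 20C10.}}

\begin{abstract}
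\noindent Let $k$ be a field, $\pi$ a finite cyclic group and $N$ a
$\pi$-lattice. Then $\pi$ acts on the rational function field $k(N)$ by
purely monomial $k$-automorphisms. The known criteria for the stable
rationality of $k(N)^\pi$ require certain cyclotomic ideals attached to $N$
to be principal. We show that this condition is not necessary. Let $M_p$ be
the lattice occurring in Swan's counterexample to Noether's problem.
Theorem. If $\chr k=p>2$ and $\pi$ has index at most $3$ in $\F_p^\times$,
then $k(M_p)^\pi$ is rational over $k$. It follows, for example, that in
characteristic $47$ every lattice for the cyclic group $C_{23}$ has a stably
rational fixed field. In the same characteristic, Noether's problem has an
affirmative answer for $A\rtimes C_{23}$ whenever $A$ is abelian of exponent
$n$ and $k$ contains a primitive $n$-th root of unity.
\end{abstract}

\newpage
\section{Introduction}

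Let $k$ be a field and $\pi$ a finite group. Let $N$ be a $\pi$-lattice, i.e.\
a $\Z\pi$-module which is free of finite rank over $\Z$. Write $k(N)$ for the
quotient field of the group algebra $k[N]$. It is a rational function field on
which $\pi$ acts by purely monomial $k$-automorphisms. The rationality problem
for monomial actions asks whether $k(N)^\pi$ is rational, or at least stably
rational, over $k$. A general reference is Lorenz's book \cite{Lo}.

Suppose that $\pi$ is cyclic of order $m$ and acts faithfully on $N$. Then $N$
has an \emph{ideal class}
\[
\cl(N)\in\bigoplus_{d\mid m}\Cl(\Z[\zeta_d]),
\]
whose definition is recalled in Section 3. If $\cl(N)=0$ and $\zeta_m\in k$,
then $k(N)^\pi$ is stably rational. For algebraic tori, where $\pi$ acts
faithfully on the field of coefficients, the condition $\cl(N)=0$ is necessary
as well as sufficient for stable rationality \cite{EM,Le}. This is the
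obstruction behind Swan's counterexample to Noether's problem \cite{Sw1}.

When $\pi$ fixes the coefficients, it has remained open whether the condition
is necessary. As far as we know, all earlier positive results, such as those in
\cite{Ha,Be,Ka,CH,KZ}, concern lattices of class zero, and no lattice of
non-zero class has been shown to have a stably rational fixed field over any
field.

We will show that the condition is not necessary, and that Swan's own lattice
is an example. For a prime $p$, put
\[
M_p=\Bigl\{\sum_{a\in\F_p^\times}n_a[a]\in\Z[\F_p^\times]\ :\
\sum_a n_a a=0 \text{ in } \F_p\Bigr\},
\]
where $r\in\F_p^\times$ acts by $r\cdot[a]=[ra]$. This lattice goes back to
Masuda \cite{Ma}.

\begin{theorem}\label{t1.1}
Let $k$ be any field with $\chr k=p>2$, and let $\pi$ be a subgroup of
$\F_p^\times$ of index $1$, $2$ or $3$. Then $k(M_p)^\pi$ is rational over $k$.
\end{theorem}

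The proof produces an explicit transcendence basis. The ideal class of $M_p$ is
that of a prime above $p$, and the following theorem shows that it is seldom
zero. Swan treated the first case, $p=47$.

\begin{theorem}\label{t1.2} {\bf (Plans \cite{Pl})}
The prime ideals of $\Z[\zeta_{p-1}]$ above $p$ are principal if and only if
$p\le 43$ or $p\in\{61,67,71\}$.
\end{theorem}

(By \cite{Le}, these ideals are principal exactly when Noether's problem over
$\Q$ has an affirmative answer for the group of order $p$. This is the problem
solved in \cite{Pl}.) Together, the two theorems answer the question above.

\begin{theorem}\label{t1.3}
Let $p\ge 47$ be a prime other than $61$, $67$, $71$. There are a cyclic group
$\pi$ and a faithful $\pi$-lattice $N$ with $\cl(N)\ne 0$ such that $k(N)^\pi$
is rational over every field $k$ of characteristic $p$.
\end{theorem}

\begin{proof}
Take $\pi=\F_p^\times$ and $N=M_p$. By Lemma \ref{l3.4} below and Theorem
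\ref{t1.2}, $\cl(N)\ne0$. The rationality is Theorem \ref{t1.1}.
\end{proof}

Theorem \ref{t1.1} extends to all lattices of the same class. We regard
$\Cl(\Z[\zeta_m])$ as the summand $d=m$ of
$\bigoplus_{d\mid m}\Cl(\Z[\zeta_d])$.

\begin{theorem}\label{t1.4}
Let $\pi$ be cyclic of order $m$, and let $k$ be a field of odd characteristic
$p=em+1$ with $1\le e\le 3$. Let $N$ be a faithful $\pi$-lattice such that
$\cl(N)$ is either zero or the class of a prime of $\Z[\zeta_m]$ above $p$. Then
$k(N)^\pi$ is stably rational over $k$.

If moreover $m$ is an odd prime and $\rank N\ge 2m$, then $k(N)^\pi$ is rational
over $k$.
\end{theorem}

For several orders this accounts for every lattice. The next theorem covers the
two smallest $m$ for which $\Z[\zeta_m]$ is not a principal ideal domain. It
also covers every $m\not\equiv2\pmod 4$ for which the class number is $2$ or
$3$.

\begin{theorem}\label{t1.5}
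Let $(m,p)$ be one of the pairs
\[
(23,47),\quad(29,59),\quad(39,79),\quad(52,53),\quad(56,113),\quad(72,73).
\]
Let $\pi$ be cyclic of order $m$ and let $k$ be any field with $\chr k=p$. Then
$k(N)^\pi$ is stably rational over $k$ for every $\pi$-lattice $N$. It is
rational if $m\in\{23,29\}$ and $\rank N\ge2m$.
\end{theorem}

We turn to an application. For a finite group $G$, let $k(G)$ be the fixed field
of $k(x(g):g\in G)$ under the regular action. Noether's problem is the
rationality problem for $k(G)$. The following result is typical of what is known
for extensions of cyclic groups by abelian groups.

\begin{theorem}\label{t1.6} {\bf (Kang \cite[Theorem 1.4]{Ka})}
Let $G$ be a finite group of exponent $n$ which has an abelian normal subgroup
with cyclic quotient of order $m$. If $\Z[\zeta_m]$ is a unique factorization
domain and $\zeta_n\in k$, then $k(G)$ is rational over $k$.
\end{theorem}

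The criteria of Beneish \cite{Be}, Chu and Huang \cite{CH}, and Kang and Zhou
\cite{KZ} for metacyclic groups allow other values of $m$, but they ask that a
particular ideal be principal. No such hypothesis appears in the next theorem.

\begin{theorem}\label{t1.7}
Let $(m,p)$ be as in Theorem \ref{t1.5}. Let $G=A\rtimes\pi$, where $\pi$ is
cyclic of order $m$ and $A$ is a finite abelian group of exponent $n$. If
$\chr k=p$ and $\zeta_n\in k$, then $k(G)$ is stably rational over $k$. It is
rational if $m\in\{23,29\}$.
\end{theorem}

\begin{proof}
For a character $\chi:A\to k^\times$ and $\tau\in\pi$, put
\[
z(\chi,\tau)=\sum_{a\in A}\chi(a)^{-1}x(\tau a).
\]
These elements form a basis of the regular representation of $G$. The group
$\pi$ permutes them freely, and $b\in A$ multiplies $z(\chi,\tau)$ by
$\chi(\tau^{-1}b\tau)$. The fixed field of $A$ is therefore $k(N)$, where $N$ is
the lattice of $A$-invariant Laurent monomials in the $z(\chi,\tau)$. Thus
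$k(G)=k(N)^\pi$ and $\rank N=m|A|$. Theorem \ref{t1.5} gives both assertions,
except for the rationality when $A=1$. That case is Fischer's Theorem
\cite[Theorem 6.1]{Sw2}, because $\zeta_m\in\F_p$.
\end{proof}

Our last result is a version of Theorem \ref{t1.1} for the general linear group.

\begin{theorem}\label{t1.8}
Let $V=\F_p^n$ and $\Gamma=GL_n(\F_p)$. Let $M$ be the kernel of the
homomorphism $\Z[V\setminus\{0\}]\to V$ sending $[a]$ to $a$. If $\chr k=p$,
then $k(M)^\Gamma$ is stably rational over $k$.
\end{theorem}

Our method uses a purely inseparable extension, and it gives nothing in
characteristic $0$. We do not decide whether $\cl(N)=0$ is necessary for stable
rationality over $\mathbb{C}$. Nor do we decide Noether's problem over
$\mathbb{C}$ for the non-abelian groups whose order is a product of two primes,
a question raised by Kang and Plans \cite[Example 2.4]{KP}.

Section 2 contains the proof of Theorem \ref{t1.1}. Theorems \ref{t1.4} and
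\ref{t1.5} are proved in Section 3, and Theorem \ref{t1.8} in Section 4.

\medskip
Standing notations. $C_m$ is the cyclic group of order $m$, $\Phi_m$ is the
$m$-th cyclotomic polynomial, and $\zeta_m$ is a root of unity of exact order
$m$. The assumption $\zeta_m\in k$ thus includes that $\chr k$ does not divide
$m$. If $\pi=\langle\sigma\rangle$ has order $m$ and $d\mid m$, we identify
$\Z[\zeta_d]$ with $\Z\pi/\Phi_d(\sigma)\Z\pi$. Its class group is
$\Cl(\Z[\zeta_d])$, and $[\fa]$ is the class of an ideal $\fa$. A field
extension is rational if it is purely transcendental, and stably rational if it
becomes rational after finitely many indeterminates are adjoined to the larger
field.

\section{Proof of Theorem \ref{t1.1}}

We need one classical identity for logarithmic derivatives.

\begin{lemma}\label{l2.1} {\bf (Jacobson \cite{Ja})}
Let $E$ be a field with $\chr E=p>0$, let $U\in E[T]$ be non-zero, and put
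$h=U'/U$. Then $(d/dT)^{p-1}h=-h^p$.
\end{lemma}

\begin{proof}
Over an algebraic closure of $E$, the function $h$ is a sum of terms
$1/(T-\alpha)$. Both sides are additive in $h$. For a single term the identity
follows from $(-1)^{p-1}(p-1)!=-1$ in $\F_p$.
\end{proof}

In characteristic $p$, the field $k(M_p)$ is the field of constants of a
derivation. The plan is to write this derivation in a $\pi$-invariant
coordinate and to use the resulting coefficients as generators of the fixed
field.

\begin{proof}[\indent Proof of Theorem \ref{t1.1}] ~

Step 1. Put $m=|\pi|$ and $e=(p-1)/m$. The hypothesis $e\le3$ will not be used
before Step 6.

Let $K=k(y_a:a\in\F_p^\times)$ be a rational function field in $p-1$ variables,
with $r\in\pi$ acting by $r\cdot y_a=y_{ra}$. Then $K_0=k(M_p)$ is the subfield
generated by the monomials $\prod y_a^{n_a}$ with $\sum n_aa=0$ in $\F_p$. It
contains all $p$-th powers of elements of $K$, and $[K:K_0]=p$. Put
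\[
F=K_0^\pi,\qquad L=K^\pi .
\]
Since $\pi$ acts faithfully on $K_0$, we have $[K:F]=pm$ and $[L:F]=p$. We must
show that $F$ is rational over $k$. Its transcendence degree is $p-1$.

Let $c$ be either an element of $F$ or a new indeterminate fixed by $\pi$. In
both cases the degrees above are unchanged when $c$ is adjoined to $K$, $K_0$,
$L$ and $F$. Let $D$ be the $k$-derivation of $K(c)$ with
\[
Dy_a=a\,y_a,\qquad Dc=0 .
\]
It multiplies $\prod y_a^{n_a}$ by $\sum n_aa$. So it vanishes on $K_0(c)$, and
the condition $Dc=0$ is automatic when $c\in F$.

\medskip
Step 2. Define
\[
X=c+\sum_a y_a,\qquad w=DX=\sum_a a\,y_a,\qquad x=X^p .
\]
The element $X$ is fixed by $\pi$, so $x\in F(c)$. Since $w\ne0$, we have
$X\notin K_0(c)$. Hence $1,X,\ldots,X^{p-1}$ is a basis of $K(c)$ over $K_0(c)$,
and also a basis of $L(c)$ over $F(c)$.

For $r\in\pi$ we have $r\cdot w=r^{-1}w$, so $w^m\in L$. Consequently there is a
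unique polynomial $g(T)=\sum_{i=0}^{p-1}g_iT^i$ with coefficients in $F(c)$ such
that
\begin{equation}\label{e2.1}
w^m=g(X).
\end{equation}
Let $g^\circ(T)=\sum g_i^\circ T^i\in F[T]$ be the polynomial obtained for
$c=0$. Since $w$ does not depend on $c$, uniqueness gives $g(T)=g^\circ(T-c)$.
In particular
\begin{equation}\label{e2.2}
g_{p-1}=g^\circ_{p-1},\qquad g_{p-2}=g^\circ_{p-2}+c\,g^\circ_{p-1}.
\end{equation}

\medskip
Step 3. We claim that
\begin{equation}\label{e2.3}
F(c)=k(x,g_0,\ldots,g_{p-1}).
\end{equation}
Denote the right-hand side by $F'$, and put $K'=F'(X,w)$. From $X^p=x$ and
(\ref{e2.1}) we get $[K':F']\le pm$.

The derivation $D$ vanishes on $F'$, and $DX=w$. Applying $D$ to (\ref{e2.1})
gives
\[
m\,w^{m-1}Dw=g'(X)\,w .
\]
As $m\ne0$ in $k$, it follows that $Dw\in K'$. Hence $D(K')\subset K'$, and $K'$
contains the elements
\[
D^iX=\sum_a a^iy_a\qquad(1\le i\le p-1).
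\]
The matrix $(a^i)$ is invertible. So $K'$ contains every $y_a$, and then also
$c=X-\sum y_a$. Thus $K'=K(c)$. Since $F'\subset F(c)$ and $[K(c):F(c)]=pm$, the
claim follows.

\medskip
Step 4. Write $g(T)^e=\sum_i b_iT^i$, so that each $b_i$ is a form of degree $e$
in $g_0,\ldots,g_{p-1}$. We will show that
\begin{equation}\label{e2.4}
b_{p-1}+b_{2p-1}\,x+b_{3p-1}\,x^2+\cdots=1 .
\end{equation}

Put $\delta=w^{-1}D$. This derivation vanishes on $K_0(c)$ and satisfies
$\delta X=1$. Write $y_1=U(X)$ with $U\in K_0(c)[T]$. The equation $Dy_1=y_1$
says that $1/w=U'(X)/U(X)$. The substitution $T\mapsto X$ is defined on
$K_0(c)[T,1/U]$ and carries $d/dT$ to $\delta$. So Lemma \ref{l2.1} yields
\[
\delta^{p-1}(1/w)=-1/w^p .
\]
Multiply by $w^p$, which is killed by $\delta$. Since $w^{p-1}=g(X)^e$, we obtain
\[
\delta^{p-1}\bigl(g(X)^e\bigr)=-1 .
\]
Now $\delta^{p-1}X^i=0$ unless $i=jp+p-1$ for some $j\ge0$, and in that case
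$\delta^{p-1}X^i=-x^j$. This proves (\ref{e2.4}).

\medskip
Step 5. We show that $g^\circ_{p-1}\ne0$. Suppose otherwise, and let $c$ be an
indeterminate. By (\ref{e2.2}) and (\ref{e2.3}), the $p$ elements
$x,g_0,\ldots,g_{p-2}$ generate $F(c)$, which has transcendence degree $p$. They
are therefore algebraically independent over $k$. But (\ref{e2.4}) is a
non-trivial polynomial relation among them, because its left-hand side has no
constant term. This is a contradiction.

For the rest of the proof take $c=-g^\circ_{p-2}/g^\circ_{p-1}\in F$. By
(\ref{e2.2}) and (\ref{e2.3}), we have $g_{p-2}=0$, $g_{p-1}\ne0$ and
\begin{equation}\label{e2.5}
F=k(x,g_0,\ldots,g_{p-3},g_{p-1}).
\end{equation}
There are $p$ generators here. It suffices to show that one of them is
redundant.

\medskip
Step 6. If $e=1$, then (\ref{e2.4}) reads $g_{p-1}=1$. Hence
$F=k(x,g_0,\ldots,g_{p-3})$.

If $e=2$, then $\deg g^2<2p-1$, and (\ref{e2.4}) reads
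\[
2g_0g_{p-1}+\sum_{i=1}^{p-2}g_ig_{p-1-i}=1 .
\]
Since $2g_{p-1}\ne0$, we can solve for $g_0$. Hence
$F=k(x,g_1,\ldots,g_{p-3},g_{p-1})$.

\medskip
Step 7. Let $e=3$, so that $p\ge7$. Then $\deg g^3<3p-1$, and (\ref{e2.4}) reads
\[
b_{p-1}+b_{2p-1}\,x=1 .
\]
We can solve for $x$ once we know that $b_{2p-1}\ne0$.

Let $R=k[Z_0,\ldots,Z_{p-3},Z_{p-1}]$ be a polynomial ring, and let $I$ be the
kernel of the homomorphism $R\to F$ given by $Z_i\mapsto g_i$. By (\ref{e2.5}),
the $g_i$ generate a field of transcendence degree at least $p-2$. So $I$ is a
prime ideal of height at most one. Let $B_j\in R$ be the coefficient of $T^j$ in
$(\sum_{i\ne p-2}Z_iT^i)^3$. The cubic form $B_{2p-1}$ is non-zero, since it
contains the term $3Z_1Z_{p-1}^2$.

Suppose that $b_{2p-1}=0$. Then $I$ contains $B_{2p-1}$ and $B_{p-1}-1$. Because
it contains the first, $I$ is generated by an irreducible factor of $B_{2p-1}$,
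and such a factor is homogeneous of positive degree. So every element of $I$
vanishes at the origin. This is false for $B_{p-1}-1$. Therefore
$b_{2p-1}\ne0$, and $F=k(g_0,\ldots,g_{p-3},g_{p-1})$.
\end{proof}

\begin{example}\label{x2.2} \em
Let $p=3$ and $\pi=\F_3^\times$. With $c=0$ we have $X=y_1+y_2$, $w=y_1-y_2$ and
$w^2=X^2-y_1y_2$. The proof returns the familiar generators $y_1^3+y_2^3$ and
$y_1y_2$.
\end{example}

\begin{example}\label{x2.3} \em
If $\pi$ has index $e\ge4$, then (\ref{e2.4}) and (\ref{e2.5}) remain valid. But
the left-hand side of (\ref{e2.4}) may now have degree $e-2$ in $x$. We have not
been able to decide whether $k(M_p)^\pi$ is always stably rational in this case.
\end{example}

\section{Proof of Theorem \ref{t1.4} and Theorem \ref{t1.5}}

In this section $\pi=\langle\sigma\rangle$ is cyclic of order $m$. We will use
three known results.

\begin{theorem}\label{t3.1} {\bf (Hajja and Kang \cite[Theorem 1]{HK})}
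Let a finite group $G$ act on a rational function field $E(z_1,\ldots,z_n)$.
Assume that $G$ preserves $E$ and acts faithfully on it. Assume also that each
element of $G$ transforms $(z_1,\ldots,z_n)$ by an invertible affine
substitution with coefficients in $E$. Then $E(z_1,\ldots,z_n)^G$ is rational
over $E^G$, of transcendence degree $n$.
\end{theorem}

A permutation lattice is a lattice with a $\Z$-basis permuted by $\pi$. Two
$\pi$-lattices $N$ and $N'$ are called \emph{equivalent} if there are exact
sequences of $\pi$-lattices
\[
0\to N\to W\to S\to0,\qquad 0\to N'\to W\to S'\to0
\]
in which $S$ and $S'$ are permutation lattices. This is an equivalence relation,
and it is compatible with direct sums \cite[Chapter 2]{Lo}.

Suppose that $N$ and $N'$ are equivalent and faithful. Lift a permuted basis of
$S$ to $W$ and apply Theorem \ref{t3.1} with $E=k(N)$. It shows that $k(W)^\pi$
is rational over $k(N)^\pi$, and likewise over $k(N')^\pi$. Hence $k(N)^\pi$ is
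stably rational over $k$ if and only if $k(N')^\pi$ is.

\begin{theorem}\label{t3.2} {\bf (Endo and Miyata \cite{EM}; see also \cite{Sw3})}
Every $\pi$-lattice is equivalent to a projective one. Two projective
$\pi$-lattices $P$ and $P'$ are equivalent if and only if, for every $d\mid m$,
the $\Z[\zeta_d]$-modules $P/\Phi_d(\sigma)P$ and $P'/\Phi_d(\sigma)P'$ have the
same Steinitz class.
\end{theorem}

We define $\cl(N)$ to be the family of these Steinitz classes for any projective
lattice $P$ equivalent to $N$. Thus two lattices are equivalent exactly when
they have the same class.

\begin{theorem}\label{t3.3} {\bf (Diederichsen and Reiner \cite{Re})}
Suppose that $m$ is a prime. For each non-zero ideal $\fa$ of $\Z[\zeta_m]$ there
is an exact sequence $0\to\fa\to P_\fa\to\Z\to0$ with $P_\fa$ a projective
$\pi$-lattice. Every faithful $\pi$-lattice is isomorphic to
\[
N_1\oplus\Z^{s}\oplus\Z[\zeta_m]^{t}\oplus(\Z\pi)^{u},
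\]
where $s,t,u\ge0$ and $N_1$ is $\fa$ or $P_\fa$ for some $\fa$.
\end{theorem}

The following standard computation gives the classes that we need.

\begin{lemma}\label{l3.4}
Let $\ell\equiv1\pmod m$ be a prime, and let $\fl$ be a prime of $\Z[\zeta_m]$
above $\ell$. If $N$ is the kernel of a surjective $\Z\pi$-homomorphism
$(\Z\pi)^n\to\Z[\zeta_m]/\fl$, then $\cl(N)=[\fl]$.
\end{lemma}

\begin{proof}
The index of $N$ in $(\Z\pi)^n$ is $\ell$, which is prime to $m$. So $N$ is
projective. Put $Q=\Z[\zeta_m]/\fl$. For $d\mid m$, the map
$N/\Phi_d(\sigma)N\to\Z[\zeta_d]^n$ has the finite cokernel $Q/\Phi_d(\sigma)Q$.
It is injective, since its source is torsion-free of rank $n$. The element
$\sigma$ acts on $Q\simeq\F_\ell$ as a primitive $m$-th root of unity. Hence the
cokernel is $0$ for $d\ne m$ and is $Q$ for $d=m$. The Steinitz classes are
accordingly $0$ and $[\fl]$.
\end{proof}

\begin{proof}[\indent Proof of Theorem \ref{t1.4}] ~

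Step 1. We first find a faithful lattice $N_0$ of rank at most $p-1$ such that
$\cl(N_0)=\cl(N)$ and $k(N_0)^\pi$ is rational.

If $\cl(N)=0$, take $N_0=\Z\pi$. Since $m\mid p-1$, we have $\zeta_m\in k$, and
$k(N_0)^\pi$ is rational by Fischer's Theorem \cite[Theorem 6.1]{Sw2}.

Otherwise $\cl(N)=[\fp]$ for a prime $\fp$ above $p$. Let $r$ be the image of
$\zeta_m$ in $\Z[\zeta_m]/\fp=\F_p$. It has order $m$. Take $N_0=M_p$, with
$\sigma$ acting as $r$. Then $N_0$ is the kernel of a surjection from
$\Z[\F_p^\times]\simeq(\Z\pi)^e$ onto $\Z[\zeta_m]/\fp$. So $\cl(N_0)=[\fp]$ by
Lemma \ref{l3.4}, and $k(N_0)^\pi$ is rational by Theorem \ref{t1.1}.

In both cases $N$ is equivalent to $N_0$. Hence $k(N)^\pi$ is stably rational.

\medskip
Step 2. Assume now that $m$ is an odd prime. Then $e$ is even, so $p-1=2m$.

Let $N'$ be any faithful $\pi$-lattice, and decompose it as in Theorem
\ref{t3.3}. We check that $\cl(N')=[\fa]$. The exact sequences
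$0\to\fa\to P_\fa\to\Z\to0$ and $0\to\Z[\zeta_m]\to\Z\pi\to\Z\to0$ show that $N'$
is equivalent to $P_\fa$. For every projective lattice $P$, multiplication by
$\sigma-1$ identifies $P/\Phi_m(\sigma)P$ with the kernel of $\Phi_m(\sigma)$ on
$P$, because this is true for $P=\Z\pi$. For $P=P_\fa$ the kernel is $\fa$, as
required.

\medskip
Step 3. We claim that $k(N')^\pi$ is rational over $k(\fa)^\pi$. The field
$k(N')$ is obtained from $k(\fa)$ by adjoining variables of the following kinds.

If $N_1=P_\fa$, a lift of $1\in\Z$ gives a variable $z$ with
$\sigma(z)/z\in k(\fa)$. The summands $\Z$ and $\Z\pi$ give variables which are
permuted by $\pi$. A summand $\Z[\zeta_m]\simeq(\sigma-1)\Z\pi$ gives the field
generated by the ratios of $m$ cyclically permuted variables $z_1,\ldots,z_m$.
This field is generated by
\[
v_i=z_i/(z_1+\cdots+z_m)\qquad(1\le i\le m-1),
\]
and $\sigma$ acts by
$v_1\mapsto v_2\mapsto\cdots\mapsto v_{m-1}\mapsto1-v_1-\cdots-v_{m-1}$.

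All these substitutions are affine over $k(\fa)$, and $\pi$ is faithful on
$k(\fa)$. The claim follows from Theorem \ref{t3.1}.

\medskip
Step 4. Ideals in the same class are isomorphic as $\pi$-lattices. By Steps 2
and 3, the fields $k(N)^\pi$ and $k(N_0)^\pi$ are therefore rational extensions
of the same field $k(\fa)^\pi$. If $\rank N\ge2m$, then $\rank N\ge\rank N_0$. So
$k(N)^\pi$ is $k$-isomorphic to a rational extension of $k(N_0)^\pi$, and it is
rational over $k$.
\end{proof}

\begin{proof}[\indent Proof of Theorem \ref{t1.5}] ~

Step 1. In each of the six cases $p=m+1$ or $p=2m+1$. We use the following class
numbers; see \cite{Ms} and the tables in \cite{Wa}. The class number of
$\Q(\zeta_m)$ is $2$ for $m=39,56$, it is $3$ for $m=23,52,72$, and it is $8$ for
$m=29$. In all six cases the maximal real subfield has class number one, and so
does $\Q(\zeta_d)$ for every proper divisor $d$ of $m$.

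If $N$ is not faithful, it is a faithful lattice for a proper quotient $\pi'$ of
$\pi$. By Theorem \ref{t3.2} for $\pi'$, it is equivalent to $\Z\pi'$. So its
fixed field is stably rational by Fischer's Theorem. When $m$ is prime, $\pi'$
is trivial and the fixed field is $k(N)$ itself.

If $N$ is faithful, then $\cl(N)\in\Cl(\Z[\zeta_m])$. In view of Theorem
\ref{t1.4}, it remains to show that every non-zero class of $\Z[\zeta_m]$
contains a prime above $p$.

\medskip
Step 2. Let $\fp$ be a prime of $\Z[\zeta_m]$ above $p$. We show that it is not
principal. For $m\ne56$ we have $\Q(\zeta_m)=\Q(\zeta_{p-1})$, and Theorem
\ref{t1.2} applies. For $m=56$, the norm of a generator of $\fp$ to the subfield
$\Q(\sqrt{-14})$ would give integers $a,b$ with $a^2+14b^2=113$. There are none,
since $113$, $99$ and $57$ are not squares.

\medskip
Step 3. It now suffices to show that the Galois group of $\Q(\zeta_m)$ over $\Q$
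is transitive on the non-zero classes. This is clear when the class number is
$2$.

Suppose that the class number is $3$. The ideal $\fp\bar\fp$ comes from the
maximal real subfield, so it is principal. Thus $[\fp]$ and $[\bar\fp]=-[\fp]$
are the two non-zero classes.

Let $m=29$, and let $\tau$ be an automorphism of $\Q(\zeta_{29})$ of order $7$.
Its fixed field $E$ is a cyclic quartic extension of $\Q$ in which only one
finite prime ramifies. So the class number $h$ of $E$ is odd
\cite[Theorem 10.4]{Wa}. If a class $\gamma$ is fixed by $\tau$, then
$7\gamma=\sum_{i=0}^6\tau^i\gamma$ comes from $E$, and hence $7h\gamma=0$. As
$8\gamma=0$, we get $\gamma=0$. So $\tau$ fixes none of the seven non-zero
classes, and it permutes them cyclically.
\end{proof}

In every characteristic covered by Theorem \ref{t1.3}, we also obtain new cases
of Noether's problem for Frobenius groups.

\begin{prop}\label{p3.5}
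Let $p\ge47$ be a prime other than $61$, $67$, $71$. Let $m=p-1$, or let
$m=(p-1)/2$ if this number is odd. There are infinitely many primes
$\ell\equiv1\pmod m$ with the following two properties.

{\rm (i)} No prime of $\Z[\zeta_m]$ above $\ell$ is principal.

{\rm (ii)} Let $G=C_\ell\rtimes C_m$ with faithful action. If $\chr k=p$ and
$\zeta_\ell\in k$, then $k(G)$ is stably rational over $k$, and it is rational
when $m$ is a prime.
\end{prop}

\begin{proof}
We have $\Z[\zeta_m]=\Z[\zeta_{p-1}]$, so a prime $\fp$ above $p$ is not
principal. Every ideal class contains infinitely many primes of degree one.
Choose such a prime $\fl$ in $[\fp]$, of norm $\ell\nmid mp$. Then
$\ell\equiv1\pmod m$. Property (i) holds because the primes above $\ell$ are
conjugate.

Choose a generator $\sigma$ of $\pi=C_m$ for which the character group of
$C_\ell$ is isomorphic to $\Z[\zeta_m]/\fl$ as a $\pi$-module. As in the proof of
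Theorem \ref{t1.7}, $k(G)=k(N)^\pi$, where $N$ is the kernel of a surjection from
$(\Z\pi)^\ell$ onto this character group. Lemma \ref{l3.4} gives $\cl(N)=[\fp]$,
and (ii) follows from Theorem \ref{t1.4}.
\end{proof}

\begin{example}\label{x3.6} \em
Let $G=C_{139}\rtimes C_{23}$ be non-abelian. The equation
$a^2+23b^2=4\cdot139$ has no integer solution. Taking norms to $\Q(\sqrt{-23})$,
we see that $\Z[\zeta_{23}]$ has no element of norm $139$. So the norm condition
of \cite{CH} fails. Nevertheless $k(G)$ is rational over every algebraically
closed field $k$ of characteristic $47$, by Theorem \ref{t1.7}.
\end{example}

\begin{example}\label{x3.7} \em
Our results are consistent with the criterion for tori. Let $p$ and $k$ be as in
Theorem \ref{t1.3}, and let $\pi=\F_p^\times$ act on $k(s)$ by $r\cdot s=rs$. Then
$k(s)(M_p)^\pi$ is the function field of a torus over $k(s^{p-1})$. It is not
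stably rational over $k(s^{p-1})$, because $\cl(M_p)\ne0$. But it is rational
over $k$, by Theorem \ref{t1.1} and Theorem \ref{t3.1}.
\end{example}

\section{Proof of Theorem \ref{t1.8}}

In this section $\chr k=p$, $V=\F_p^n$ and $\Gamma=GL_n(\F_p)$. We follow the
plan of Section 2, but the eigenvalues of the derivation will be indeterminates.
No relation such as (\ref{e2.4}) then occurs.

\medskip
Step 1. Let $K=k(\theta_i,y_{j,a}:1\le i,j\le n,\ a\in V)$ be a rational function
field in $n+np^n$ variables. For $a=(a_1,\ldots,a_n)\in V$ put
$\theta(a)=\sum a_i\theta_i$. Let $\gamma\in\Gamma$ act by
$\theta(a)\mapsto\theta(\gamma a)$ and $y_{j,a}\mapsto y_{j,\gamma a}$.

Let $K_0$ be the subfield generated over $k(\theta_1,\ldots,\theta_n)$ by the
monomials $\prod y_{j,a}^{n_{j,a}}$ with $\sum n_{j,a}a=0$ in $V$. It contains
all $p$-th powers, and the $y_{1,a}$ ($a\in V$) form a basis of $K$ over $K_0$.
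Put $F=K_0^\Gamma$ and $L=K^\Gamma$. Since $\Gamma$ is faithful on $K_0$, we have
$[L:F]=p^n$.

Identify $k(M)$ with the subfield of $K_0$ generated by those monomials which
involve only the $y_{1,a}$ with $a\ne0$. Then $K_0$ is a rational function field
over $k(M)$ in the variables
\[
\theta_i,\qquad y_{j,0},\qquad y_{j,a}/y_{1,a}\quad(j\ge2,\ a\ne0).
\]
The group $\Gamma$ acts linearly on these variables and faithfully on $k(M)$. By
Theorem \ref{t3.1}, $F$ is rational over $k(M)^\Gamma$. We will show that $F$ is
rational over $k$.

\medskip
Step 2. Let $D_i$ be the $k(\theta_1,\ldots,\theta_n)$-derivation of $K$ with
$D_iy_{j,a}=a_iy_{j,a}$. It vanishes on $K_0$. Define
\[
X_j=\sum_{a\in V}y_{j,a}\in L,\qquad x_j=X_j^p\in F .
\]
The entries of the matrix $(D_iX_j)$ are linearly independent linear forms in the
$y_{j,a}$, so this matrix is invertible over $K$. Hence for each $j$ some
$K$-linear combination of the $D_i$ sends $X_j$ to $1$ and kills the other $X_i$.
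In particular $X_j\notin K_0(X_1,\ldots,X_{j-1})$. It follows that the monomials
\[
X^I=X_1^{i_1}\cdots X_n^{i_n}\qquad(0\le i_1,\ldots,i_n\le p-1)
\]
form a basis of $K$ over $K_0$, and therefore also a basis of $L$ over $F$.

\medskip
Step 3. Put $D=\sum\theta_iD_i$, so that $Dy_{j,a}=\theta(a)y_{j,a}$. This
derivation commutes with $\Gamma$. Thus $DX_j\in L$, and we may write
\[
DX_j=\sum_I g_{j,I}X^I,\qquad g_{j,I}\in F .
\]
Let $F'\subset F$ be the field generated over $k$ by the $n+np^n$ elements $x_j$
and $g_{j,I}$. Put $L'=F'(X_1,\ldots,X_n)\subset L$. Then $L'$ has the basis
$X^I$ over $F'$, and $D(L')\subset L'$.

Regard $D$ as a $K_0$-linear operator on $K$. Its matrix in the basis $X^I$ has
entries in $F'$, and its matrix in the basis $y_{1,a}$ is diagonal. Comparing
characteristic polynomials, we get
\[
f(T)=\prod_{a\in V}(T-\theta(a))\in F'[T].
\]

\medskip
Step 4. The field $L'$ contains $D^iX_j=\sum_a\theta(a)^iy_{j,a}$ for all
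$i\ge0$. The $\theta(a)$ are distinct, so Vandermonde's determinant shows that
$K=L'(\theta_1,\ldots,\theta_n)$. Thus $K$ is the splitting field over $L'$ of
the separable polynomial $f$. The Galois group acts faithfully and additively on
the set of roots, which is a group isomorphic to $V$. Hence
$[K:L']\le|\Gamma|=[K:L]$, and $L'=L$. Since $[L':F']=p^n=[L:F]$, we conclude
that $F'=F$.

So $F$ is generated over $k$ by $n+np^n$ elements. This number is its
transcendence degree, and $F$ is rational over $k$. \qed

\medskip
Remark. The fields in Theorem \ref{t1.1} and Theorem \ref{t1.8} are the fields of
invariants of linear representations of the group schemes $\mu_p\rtimes\pi$ and
$\mu_p^n\rtimes GL_n(\F_p)$. Two ideas behind the proofs are known in other
settings. The description of the forms of $\mu_p$ by a $(p-1)$-st power class is
part of the classification of Tate and Oort \cite{TO}. The role of $GL_n(\F_p)$
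as the Weyl group of a generic derivation appears in Premet's restriction theorem
for the Jacobson--Witt algebra \cite{Pr}.

\renewcommand{\refname}{\centering{References}}

\end{document}
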